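\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\eps{{\epsilon}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\S{{\mathbb S}}
\def\A{{\mathcal A}}
\def\ov{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Generic $2$-parameter perturbations: short proofs]{Short proofs for generic $2$-parameter perturbations of parabolic points of vector fields in $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Klime\v{s} and Rousseau describing the bifurcation diagram of $\dot z=z^{k+1}+\eps_1z+\eps_0$. The vertices of the periodgon are written as integrals along rays, and the maximum principle shows that they form a zigzag. This proves their conjecture that the periodgon is a simple polygon, and removes the hypothetical bifurcations from their list. We then obtain their almost unique normal form for generic unfoldings directly from the implicit function theorem.
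\end{abstract}

\maketitle

\section{Introduction}

A singular point of multiplicity $k+1$ of a holomorphic vector field on $\C$ needs $k$ parameters to be fully unfolded. Kostov \cite{Ko} found a normal form for such unfoldings, and Rousseau and Teyssier \cite{RT} showed that it is unique up to a rotation. With fewer parameters only part of the dynamics appears. For one parameter the model is $\dot z=z^{k+1}+\eps_0$. Ch\'eritat and Rousseau \cite{CR} read its homoclinic loops from a regular polygon whose sides are the periods of the singular points, the \emph{periodgon}.

For two parameters the model is
\begin{equation}\label{vf}
\dot z=z^{k+1}+\eps_1z+\eps_0,\qquad (\eps_1,\eps_0)\in\C^2,\quad k\geq2.
\end{equation}
Klime\v{s} and Rousseau described its bifurcation diagram in \cite[Theorem 4.3]{KR}. Their proof develops the periodgon of an arbitrary polynomial. It then follows the moduli and arguments of the roots and eigenvalues of \eqref{vf} through several regions of parameter space. That the periodgon has no self-intersection outside some slits is left as a conjecture \cite[Conjectures 4.1 and 6.1]{KR}, so their list includes a class (2)(e) of potential bifurcations. The conjecture is recalled as open in \cite{R}, and we know of no later proof of it or of the theorem.

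Here we look at the vertices of the polygon rather than at its sides. They are integrals of the time form along $k+1$ rays, and they lie alternately above and below the real axis. Their real parts are monotone: this holds by symmetry on the boundary of the parameter domain, hence inside by the maximum principle. Such a zigzag spans a simple polygon. A continuity argument identifies this polygon with the periodgon, and the bifurcation diagram follows, with the class (2)(e) empty. Our only input on polynomial vector fields is the classical alternative for separatrices recalled in Section~\ref{sec:loops}.

The parameters, and the principle that homoclinic loops are diagonals of the periodgon, come from \cite{CR,KR}. For $\eps_1=0$ the zigzag order appears in \cite{CR}. Locating the roots of a trinomial in sectors goes back to Nekrassoff and Egerv\'ary (see \cite{TW}).

\medskip
The last section treats the other principal result of \cite{KR}, the normal form and classification of generic unfoldings \cite[Theorems 7.2 and 7.3]{KR}. The original proof quotes Kostov's theorem and obtains uniqueness by infinite descent. The later self-contained proof \cite{KR3} uses Weierstrass preparation, two deformation arguments and the descent. We replace these steps by a classical device, the implicit function theorem in a Banach algebra of power series. The linearized equation is diagonal, and existence and uniqueness come together. Numbered references to \cite{KR} are to the arXiv version.

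\section{Parameter space of the family \eqref{vf}}

\subsection{Normalizations}
As in \cite{KR}, the \emph{bifurcation diagram} is the set of parameters for which \eqref{vf} has a multiple singular point or a homoclinic loop through $\infty$. These are the parameters where structural stability fails \cite{DES}. By a real rescaling of $z$ and of time, the diagram is a cone over its trace on the sphere $\S^3$ given by
\begin{gather*}
\eps_1=-ae^{-ik\alpha},\qquad \eps_0=be^{i(\theta-(k+1)\alpha)},\\
a=(k+1)(1-s)^k,\qquad b=ks^{k+1},\qquad s\in[0,1].
\end{gather*}
The change $z=e^{i(\theta-\alpha)}x$ turns \eqref{vf} into
\begin{equation}\label{Q}
\dot x=e^{-ik\alpha}Q(x),\qquad Q(x)=e^{ik\theta}x^{k+1}-ax+b.
\end{equation}
Only $e^{ik\theta}$ enters $Q$, and $x\mapsto\ov x$ changes the signs of $\theta$ and $\alpha$. Leaving $s=0$ for later, we may therefore take $(s,\theta)$ in
$$F=(0,1]\times[-\tfrac\pi k,0].$$
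The \emph{slit} is $\Sigma=(0,\frac12]\times\{0\}\subset F$.

\subsection{The singular points}
There are $k+1$ rays on which $e^{ik\theta}x^{k+1}>0$. We number them $R_j=e^{i\phi_j}\R^+$, $0\leq j\leq k$, with
$$\phi_j=\frac{j\pi-k\theta}{k+1}\quad(j\text{ even}),\qquad
\phi_j=\frac{-(j+1)\pi-k\theta}{k+1}\quad(j\text{ odd}).$$
Thus $\frac{j\pi}{k+1}\leq(-1)^j\phi_j\leq\frac{(j+1)\pi}{k+1}$: the rays move away from $\R^+$, alternately above and below the real axis. Let $S_j$ be the open sector of angle $\frac{2\pi}{k+1}$ between $R_{j-1}$ and $R_{j+1}$. Here and for the vertices below, the index $-1$ means $0$ and the index $k+1$ means $k$.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item Off $\Sigma$, $Q$ does not vanish on the rays, and each $S_j$ contains exactly one root $x_j$, which is simple. The $x_j$ extend continuously to $\Sigma$. There $x_j\in S_j$ for $j\geq2$, and $0<x_0\leq x_1$, with equality only for $s=\frac12$.
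\item The period of a simple root is
\begin{equation}\label{nu}
\nu_j=\frac{2\pi i}{Q'(x_j)}=\frac{2\pi i}{ka-(k+1)b/x_j}.
\end{equation}
For $0<j<k$ we have $(-1)^{j-1}\Re\nu_j>0$, except when $j=1$ on $\Sigma$. In that case $\nu_1\in i\R^+$ for $s<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $R_j$ we have $Q(re^{i\phi_j})=r^{k+1}+b-are^{i\phi_j}$. This can vanish only if $j=0$ and $\theta=0$. It is then a strictly convex function of $r$ with minimum $k(s^{k+1}-(1-s)^{k+1})$. So a root lies on a ray only on $\Sigma$, where there are two positive roots, equal when $s=\frac12$. For $s=1$ the roots lie on the bisectors of the $S_j$, and the count follows by continuity. On $\Sigma$ with $s<\frac12$, the formula $\partial_\theta x=-ikx^{k+1}/Q'(x)$ shows that the larger positive root moves up, and the smaller down, as $\theta$ decreases. Hence the larger one is $x_1$, and $Q'(x_1)>0$.

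Formula \eqref{nu} follows from $Q(x_j)=0$. It shows that $\Re\nu_j$ has the sign of $\Im x_j$. For $0<j<k$ the sector $S_j$ lies in $\{(-1)^{j-1}\Im x>0\}$.
\end{proof}

\section{Polynomial vector fields in $\C$ and their loops}\label{sec:loops}

In this section $Q$ is any polynomial of degree $k+1$, and $t=\int dx/Q$. A \emph{geodesic} is a nonconstant trajectory of a rotated field $e^{i\beta}Q$, that is, a curve along which $t$ moves on a straight line. Near $\infty$ we can write $\int_\infty^x dx/Q=u(x)^k$, where $u$ is a local coordinate depending analytically on $Q$. The geodesics reaching $\infty$ are the rays of the $u$-plane, so there is one in each asymptotic direction. Each rotated field has $2k$ of them, its \emph{separatrices}, at successive angles $\frac\pi k$. We use the following classical fact \cite[Section 2]{BD}:
\begin{quote}
$(*)$ A separatrix either is homoclinic, or tends to a root which is not a center.
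\end{quote}

A \emph{loop} is a geodesic $\gamma$ tending to $\infty$ at both ends. Its \emph{period} $\tau=\int_\gamma dx/Q\neq0$ is the sum of the periods of the roots on its left. It is a homoclinic loop of $e^{i\beta}Q$ exactly when $\tau\in e^{i\beta}\R$. We say that $\gamma$ \emph{cuts off} the set of roots lying in either component of $\C\smallsetminus\gamma$.

The first lemma is a simple case of Teichm\"uller's lemma \cite{St}; compare the trapping regions of \cite{KR2}.

\begin{lemma}\label{lem:trap}
Let $U$ be a component of the complement of one or several homoclinic loops of the same rotated field. Then $U$ contains a root. If it contains only one, possibly multiple, then $U$ is a \emph{trap}: a geodesic entering $U$, across the boundary or from $\infty$, neither leaves $U$ nor reaches $\infty$ afterwards.
\end{lemma}

\begin{proof}
On a simply connected domain $V$ without roots, bounded by finitely many geodesic arcs, $t$ is holomorphic and bounded. By the maximum principle it cannot map $\partial V$ into a line. The boundary of $U$ is a chain of arcs which $t$ maps to parallel segments, so $U$ contains a root.

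Suppose that this root is unique and that a geodesic arc crosses $U$, with both ends on $\partial U\cup\{\infty\}$. It splits $U$ into two parts, one of which, $V$, has no root. The part of $\partial V$ on $\partial U\cup\{\infty\}$ is a chain of parallel segments, or a point, so $t$ maps it into a line. The image of the arc is a segment with both ends on that line. Hence $t(\partial V)$ lies in a line, a contradiction.
\end{proof}

\begin{lemma}\label{lem:persist}
If $Q$ has a loop $\gamma$, then every nearby polynomial $\tilde Q$ of degree $k+1$ has a loop close to $\gamma$, which cuts off the corresponding roots.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by a solution $X(\sigma)$, $0<\sigma<1$, of $X'=\tau Q(X)$. Put $\tilde\tau=\int_\gamma dx/\tilde Q$. Let $\tilde X$ be the solution of $\tilde X'=\tilde\tau\tilde Q(\tilde X)$ which leaves $\infty$ at $\sigma=0$ close to $X$. Fix a small $\eta>0$. By continuous dependence, $\tilde X$ stays close to $X$ until $\sigma=1-\eta$, when it is near $\infty$. Cauchy's theorem gives $\tilde\tau=(1-\eta)\tilde\tau-\tilde u(\tilde X(1-\eta))^k$. So $\tilde u(\tilde X(\sigma))^k=(\sigma-1)\tilde\tau$ from then on, and $\tilde X$ reaches $\infty$ at $\sigma=1$.
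\end{proof}

\section{The bifurcation diagram of \eqref{vf}}

\subsection{The polygon}
We return to \eqref{Q} and define the \emph{vertices}
\begin{equation}\label{v}
v_j=\int_{R_j}\frac{dx}{Q(x)}=\int_0^\infty\frac{dr}{e^{-i\phi_j}(r^{k+1}+b)-ar},\qquad 0\leq j\leq k.
\end{equation}
The residue theorem, between $R_{j-1}$ and $R_j$, gives
\begin{equation}\label{res}
v_{j-1}-v_j=(-1)^j(\nu_0+\dots+\nu_{j-1}),\qquad 1\leq j\leq k.
\end{equation}
In particular $v_{j-1}-v_{j+1}=(-1)^{j-1}\nu_j$ for $0<j<k$. On $\Sigma$ we define $v_0=v_2+\nu_1$ by continuity. At $(\frac12,0)$ this vertex goes to infinity and is omitted.

Let $\Pi$ be the union of the closed triangles $v_{j-1}v_jv_{j+1}$, $0<j<k$. Let $\Pi'$ be the union of $[v_1,v_2]$ and of the triangles with $j\geq2$. At $(\frac12,0)$ we set $\Pi=\Pi'$. A \emph{chord} is a segment contained in $\Pi$ which joins two vertices and contains no other vertex. The next two propositions are proved in Section~\ref{sec:periodgon}.

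\begin{proposition}\label{prop:shape}
Let $(s,\theta)\in F$ and $d_j=\Re(v_{j-1}-v_j)$.
\begin{enumerate}
\item All $d_j\geq0$. For $\theta=-\frac\pi k$, $d_j=0$ exactly when $j$ is odd. For $\theta=0$, $d_j=0$ exactly when $j$ is even, or $j=1$ and $s<\frac12$.
\item Off $\Sigma$, $\Pi$ is a simple polygon with sides $[v_{j-1},v_{j+1}]$, $0\leq j\leq k$. On $\Sigma$, $\Pi'$ is a simple polygon (a segment if $k=2$). If moreover $s<\frac12$, then $\Pi$ is $\Pi'$ with the vertical segment $[v_2,v_0]$ attached outside at $v_2$.
\item The functions $v_0,\dots,v_k$ are linearly independent, and their differences, multiplied by $a$, are holomorphic in the interior of $F$ with respect to
\begin{equation}\label{delta}
\delta=e^{ik\theta}\frac{b^k}{a^{k+1}}=\delta_*e^{ik\theta}\Big(\frac s{1-s}\Big)^{k(k+1)},\qquad \delta_*=\frac{k^k}{(k+1)^{k+1}}.
\end{equation}
\end{enumerate}
\end{proposition}

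\begin{proposition}\label{prop:chords}
For $(s,\theta)\in F$, the loops of $Q$ are in bijection with the chords of $\Pi$. The loop of the chord $[v_i,v_j]$ has period $\pm(v_i-v_j)$, and it separates the roots as $R_i\cup R_j$ does (on $\Sigma$, count $x_0$ in $S_0$ and $x_1$ in $S_1$). Off $\Sigma$, the periodic domain of each root is bounded by a single loop, and $\Pi$ is the periodgon.
\end{proposition}

Here the \emph{periodic domain} of a simple root is its basin as a center of a rotated field, and the periodgon is the image under $t$ of the complement of these domains. The two propositions thus prove the conjectures of \cite{KR} mentioned above.

\subsection{The list of bifurcations}
Put $\A=\frac\pi{2k}+\frac\pi k\Z$, so that $\alpha\in\A$ means $e^{-ik\alpha}\in i\R$.

\begin{theorem}\label{thm:main}
The bifurcation diagram of \eqref{vf} consists of the following.
\begin{enumerate}
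\item In codimension $1$, bifurcations of a single homoclinic loop through $\infty$.
\item In codimension at least $2$:
\begin{enumerate}
\item A parabolic point (a double root), when $s=\frac12$ and $\theta\in\frac{2\pi}k\Z$. If $\alpha\notin\A$, three consecutive separatrices end at it.
\item Double homoclinic loops. They occur exactly when two chords are parallel to $e^{-ik\alpha}$, be they disjoint or formed by three aligned vertices.
\item The reversible systems $\theta=\frac{m\pi}k$, $\alpha\in\A$, $s\neq0$, with exactly $N$ homoclinic loops. For $m$ odd, $N=\lfloor\frac{k+1}2\rfloor$. For $m$ even, $N=\lfloor\frac k2\rfloor+1$ if $s<\frac12$, and $N=\lfloor\frac k2\rfloor$ if $s>\frac12$.
\item The systems $s=0$, $\alpha\in\A$, with $k+1$ centers separated by $k$ homoclinic loops.
\end{enumerate}
\item In codimension $3$, the parabolic systems with $\alpha\in\A$. Exactly two separatrices end at the parabolic point, they are consecutive, and there are $\lfloor\frac k2\rfloor$ homoclinic loops.
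\item In codimension $4$, the point $\eps=0$.
\end{enumerate}
In $\S^3$, the boundaries of the surfaces of homoclinic loops lie on the parabolic curve and on the set of double homoclinic loops, which consists of curves and points. The periodgon bifurcates only on the slits and at $s=0$, so the potential bifurcations \emph{(2)(e)} of \cite{KR} do not occur.
\end{theorem}

\begin{remark}
We keep the numbering of \cite{KR}. As in the proof given there, ``double'' means at least two, and no upper bound on the number of loops is asserted in (2)(b). In (2)(c) one can have $N=1$ when $k\leq3$, and this case belongs to (1). The systems (2)(d) are isolated in $\S^3$. So are the points of the curve (2)(a) at which some chord is parallel to $e^{-ik\alpha}$. These give further points of codimension $3$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The case $s=0$.} The roots are simple, with eigenvalues $\eps_1$ and $-k\eps_1$. The variable $w=z^{-k}$ satisfies $\dot w=-k(1+\eps_1w)$. Its orbit through $w=0$ returns to $0$ exactly when $\eps_1\in i\R$, that is, $\alpha\in\A$. Then all $2k$ separatrices are homoclinic and all roots are centers, which gives (2)(d).

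\smallskip
\emph{Homoclinic loops.} Now let $(s,\theta)\in F$. By Lemma~\ref{lem:roots} a multiple root occurs only at $(\frac12,0)$, and it is double. By Proposition~\ref{prop:chords} the homoclinic loops of \eqref{Q} are the chords parallel to $e^{-ik\alpha}$. Each chord gives finitely many $\alpha$ modulo $2\pi$, so the loops occur on surfaces. Two simultaneous loops require the ratio of two distinct chords to be real. By Proposition~\ref{prop:shape}(3), this ratio is a nonconstant holomorphic function of $\delta$. It is therefore real only on a subset of $F$ of dimension at most $1$. This proves (1) and (2)(b).

For $\alpha\in\A$ we must count the vertical chords. By Proposition~\ref{prop:shape}, these are the segments $[v_{j-1},v_j]$ with $d_j=0$, except that $[v_0,v_2]$ replaces $[v_0,v_1]$ on $\Sigma$ when $s<\frac12$. Part (1) of that proposition gives the numbers in (2)(c) and (3).

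\smallskip
\emph{The parabolic point.} Let $(s,\theta)=(\frac12,0)$. The vertical chord $[v_1,v_2]$ gives a homoclinic loop $\gamma$ of $iQ$. One component $W$ of its complement contains the double root and no other, so it is a trap. Let $\psi$ be the opening of $W$ at $\infty$, and truncate $W$ by a large circle. Along $\gamma$, $\arg Q$ turns like the tangent, by $\pi-\psi$. Along the circle it turns by $(k+1)\psi$. The argument principle gives $\pi+k\psi=4\pi$, so $\psi=\frac{3\pi}k$.

Hence exactly three consecutive separatrices of \eqref{Q} start in $W$ if $\alpha\notin\A$, and exactly two if $\alpha\in\A$. By Lemma~\ref{lem:trap} and $(*)$ they end at the double root. If $\alpha\in\A$, then $\gamma$ is invariant and no other separatrix enters $W$. This completes (2)(a) and (3).

\smallskip
\emph{Boundaries.} Let points $p_n$ of a homoclinic surface tend to a non-parabolic $p\in\S^3$. If $s=0$ at $p$, the roots are simple and the real periods of the loops tend to a real sum of periods of a nonempty proper subset of the roots. Such a sum is a nonzero real multiple of $2\pi i/\eps_1$, so $p$ is of type (2)(d). Otherwise, by symmetry and after extraction, the loops correspond to one chord $[v_i,v_j]$. Its limit is a segment of $\Pi$ parallel to $e^{-ik\alpha}$. If this segment contains a third vertex, there is a double loop at $p$. If not, it is a chord. By Lemma~\ref{lem:persist} its loop then persists on the whole germ at $p$ of the set where its period $\pm e^{ik\alpha}(v_i-v_j)$ is real. This set is a smooth surface, transverse to the $\alpha$-direction, and contains $p_n$ for large $n$. So $p$ is not a boundary point. The last assertion of the theorem is contained in Proposition~\ref{prop:chords}.
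\end{proof}

\section{The shape of the periodgon}\label{sec:periodgon}

\subsection{The zigzag}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
(1) By \eqref{res} and Lemma~\ref{lem:roots},
\begin{equation}\label{two}
d_j+d_{j+1}=(-1)^{j-1}\Re\nu_j>0,\qquad 0<j<k,
\end{equation}
except that $d_1+d_2=0$ on $\Sigma$. If $\theta=-\frac\pi k$ and $j$ is odd, or if $\theta=0$ and $j$ is even, then $\phi_j=-\phi_{j-1}$. So $v_j=\ov v_{j-1}$ and $d_j=0$. Each remaining $d_j$ is adjacent to a vanishing one, and \eqref{two} gives its sign. This proves (1) on these two edges of $F$.

For $s<1$, the parameter \eqref{delta} ranges over the closed lower half-plane minus $0$, and the two edges correspond to real $\delta$. With $y_j=ax_j/b$, the equation $Q(x_j)=0$ and formula \eqref{nu} read
$$\delta=\frac{y_j-1}{y_j^{k+1}},\qquad a\nu_j=\frac{2\pi i\,y_j}{ky_j-k-1}.$$
So $a\nu_j$ is holomorphic for $\Im\delta<0$, and $ad_j$ is harmonic by \eqref{res}. The only pole of the second fraction on the Riemann sphere is $y_j=\frac{k+1}k$. It is a critical point of the first fraction, with critical value $\delta_*$. Therefore
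$$|ad_j|\leq C\big(1+|\delta-\delta_*|^{-1/2}\big).$$
Moreover $ad_j$ is continuous and nonnegative at the real points other than $0$ and $\delta_*$. The harmonic function
$$H=\Re\big[(i\delta)^{2/3}+(i\delta)^{-2/3}+(i(\delta-\delta_*))^{-2/3}\big]$$
is at least half the sum of the moduli of its three terms. For $\eta>0$, the function $ad_j+\eta H$ thus tends to $+\infty$ at $0$, $\delta_*$ and $\infty$, and is nonnegative by the maximum principle. Letting $\eta\to0$ gives $d_j\geq0$. The case $s=1$ follows by continuity.

(2) By \eqref{v}, $\Im v_j$ has the sign of $\sin\phi_j$. Hence $(-1)^j\Im v_j\geq0$, strictly for $0<j<k$. Off $\Sigma$, consider the two polygonal paths
$$v_0,v_2,v_4,\dots,v_k\qquad\text{and}\qquad v_0,v_1,v_3,\dots,v_k.$$
By (1) and \eqref{two} both run from right to left, and only $[v_0,v_1]$ and $[v_{k-1},v_k]$ can be vertical. For $0<j<k$, the vertical line through $v_j$ meets the other path on $[v_{j-1},v_{j+1}]$, which lies on the opposite side of the real axis. So the first path is strictly above the second on each of these lines. Between consecutive lines both paths are straight, so they meet only at their ends. They bound a simple polygon, which the zigzag $v_0v_1\dots v_k$ cuts into the triangles of $\Pi$.

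On $\Sigma$ the same argument applies to $v_1,\dots,v_k$. The rightmost points of $\Pi'$ form the vertical segment $[v_1,v_2]$, with $v_2$ on top. For $s<\frac12$, the vertex $v_0=v_2+\nu_1$ lies directly above $v_2$.

(3) Holomorphy was shown in (1). Fix $s\in(\frac12,1)$, so that $\max_{r\geq0}\frac{ar}{r^{k+1}+b}<1$. Expanding \eqref{v},
$$v_j=\sum_{n\geq1}c_n\zeta_j^n\,e^{-ink\theta/(k+1)},\qquad c_n=\int_0^\infty\frac{(ar)^{n-1}\,dr}{(r^{k+1}+b)^n}>0,$$
where the $\zeta_j$ are the distinct $(k+1)$-th roots of unity and $c_n$ decays geometrically. A relation $\sum\lambda_jv_j\equiv0$ gives $\sum\lambda_j\zeta_j^n=0$ for all $n\geq1$. Hence all $\lambda_j=0$.
\end{proof}

\subsection{Loops and chords}

\begin{proof}[Proof of Proposition~\ref{prop:chords}]
Suppose that each root $x_j$ is cut off by a loop $\gamma_j$, and let $U_j$ be the corresponding trap. No loop enters a trap, and distinct geodesics can only meet transversally. Also $\gamma_i\neq\gamma_j$, since there are at least three roots. So the $U_j$ have disjoint closures in $\C$, and the $\gamma_j$ have distinct asymptotic directions. Call a point of $F\smallsetminus\Sigma$ \emph{good} if such loops exist and the $U_j$ reach $\infty$ in the same circular order as the $S_j$. This order does not change under small deformations of the loops.

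\smallskip
\noindent{\bf Step 1: the proposition holds at good points.}
The set $K=\C\smallsetminus\bigcup U_j$, completed by its $k+1$ ends at $\infty$, is a closed disk without roots. Along its boundary, $t$ has the increments $-\nu_j$, in the circular order of the $S_j$. By \eqref{res}, a branch of $t$ maps this boundary homeomorphically onto $\partial\Pi$. Since $\Pi$ is simple, the argument principle shows that $t$ is a homeomorphism of the disk onto $\Pi$. Every loop avoids the traps, so it lies in $K$ and is mapped to a chord. Conversely, the preimage of a chord is a loop, and it separates the roots as stated. Finally, $e^{2\pi it/\nu_j}$ has one simple zero in $U_j$ and constant modulus on $\gamma_j$. It maps $U_j$ conformally onto a disk, so $U_j$ is the periodic domain of $x_j$.

\smallskip
\noindent{\bf Step 2: limits of loops.}
Let good points $p_n$ tend to $p\in F$. Let $[v_i,v_j]$ be a chord at each $p_n$, whose limit is a chord at $p$. We claim that a subsequence of the corresponding loops converges, uniformly on the Riemann sphere, to a loop at $p$.

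Parametrize the loops by $X_n'=\tau_nQ_n(X_n)$ on $(0,1)$. Near the two ends, $u_n(X_n(\sigma))^k$ equals $\sigma\tau_n$, resp.\ $(\sigma-1)\tau_n$, which gives convergence there after extraction. A point $x\in K$ near $\infty$ is joined to $\infty$ by a geodesic whose image under $t$ has length $|u_n(x)|^k$. This geodesic cannot enter a trap, so $t(x)$ is within $|u_n(x)|^k$ of a vertex. For $\sigma$ in a compact subset of $(0,1)$, the point $t(X_n(\sigma))$ stays away from all vertices. Hence $X_n$, and with it $X_n'$, is uniformly bounded there, and the Arzel\`a--Ascoli theorem proves the claim. The limit loop contains no root, so it separates the roots as the $X_n$ do.

\smallskip
\noindent{\bf Step 3: every point of $F\smallsetminus\Sigma$ is good.}
The good set is open by Lemma~\ref{lem:persist}. It is closed in the connected set $F\smallsetminus\Sigma$ by Step 2, applied to the sides of $\Pi$. It remains to see that $s=1$ is good.

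With $x=x_jw$, one of the rotated fields is a positive multiple of $\dot w=i(w^{k+1}-1)$, and $S_j=\{|\arg w|<\frac\pi{k+1}\}$. Just one separatrix starts in the upper half of $S_j$, coming from $\infty$ in the direction $\frac\pi{2k}$. The only root in $\ov S_j$ is the center $w=1$, so by $(*)$ this separatrix leaves the half-sector. The field points inwards along $\arg w=\frac\pi{k+1}$, so it leaves through the real axis. By the reversing symmetry $w\mapsto\ov w$ it is a loop in $\ov S_j$, and by Lemma~\ref{lem:trap} it cuts off $x_j$.

\smallskip
\noindent{\bf Step 4: the slit.}
Let $p\in\Sigma$. Apply Step 2 to the sides $[v_{j-1},v_{j+1}]$ with $j\geq2$ and to the chord $[v_1,v_2]$. We obtain loops $\gamma_j$ cutting off $x_j$, and a loop $\gamma$ bounding a region $W$ which contains $x_0$, $x_1$ and no other root. Step 1, with $W$ in place of $U_0$ and $U_1$, identifies the complement of $W\cup U_2\cup\dots\cup U_k$ with $\Pi'$. (For $k=2$ this complement is $\gamma=\gamma_2$.) So the loops avoiding $W$ correspond to the chords of $\Pi'$.

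If $s=\frac12$, then $W$ is a trap and no loop meets it. If $s<\frac12$, Step 2 applied to $[v_0,v_2]$ gives a loop $\gamma_1$ cutting off $x_1$. Both $\gamma$ and $\gamma_1$ are homoclinic loops of $iQ$, and $\gamma_1$ splits $W$ into two regions with one root each. These are traps, so $\gamma_1$ is the only loop meeting $W$. It corresponds to $[v_0,v_2]$, the only chord outside $\Pi'$.
\end{proof}

\section{Normal form of generic $\ell$-parameter perturbations}

Let $1\leq\ell\leq k$, where $k=1$ is now allowed. Let $\omega_\eps(z)=\sum c_n(\eps)z^n$ be a holomorphic germ, with $\eps=(\eps_0,\dots,\eps_{\ell-1})$ and $\omega_0=z^{k+1}+O(z^{k+2})$. The family is \emph{generic} if $\eps\mapsto(c_0,\dots,c_{\ell-1})$ is invertible at $0$.

\begin{theorem}\label{thm:nf}
\begin{enumerate}
\item A change of coordinate and parameter brings a generic family $\dot z=\omega_\eps(z)$ to the form
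\begin{equation}\label{nf}
\dot z=\frac{z^{k+1}+b_{k-1}(\eps)z^{k-1}+\dots+b_0(\eps)}{1+A(\eps)z^k},
\end{equation}
with $b_j(0)=0$ for all $j$, and $b_j=\eps_j$ for $j<\ell$. The function $A$ is analytic, and is the sum of the residues of $dz/\omega_\eps$ at the small zeros.
\item Let $(z,\eps)\mapsto(\varphi_\eps(z),h(\eps))$ conjugate \eqref{nf} to a second normal form with coefficients $\hat b_j,\hat A$. Then there are $\mu$ with $\mu^k=1$ and an analytic germ $T(\eps)$ such that
$$\varphi_\eps=\mu\,\Phi_\eps^{T(\eps)},\qquad \hat b_j\circ h=\mu^{1-j}b_j,\qquad \hat A\circ h=A,$$
where $\Phi_\eps^T$ is the flow of \eqref{nf}. In particular $h_j(\eps)=\mu^{1-j}\eps_j$.
\end{enumerate}
Hence two generic families are conjugate if and only if their normal forms are conjugate under $(z,\eps_j)\mapsto(\mu z,\mu^{1-j}\eps_j)$ for some $\mu$ with $\mu^k=1$.
\end{theorem}

\begin{proof}
A map $\varphi$ conjugates $\omega$ to a field \eqref{nf} with coefficients $(b,A)\in\C^{k+1}$ when
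\begin{equation}\label{conj}
\omega\,\varphi'\,(1+A\varphi^k)-\varphi^{k+1}-\sum_{j<k}b_j\varphi^j=0.
\end{equation}
Let $B$ be the Banach algebra of series $f=\sum f_nz^n$ with $\sum|f_n|<\infty$, and let $B^1=\{f:f'\in B\}$, with norm $\sum(n+1)|f_n|$. The left side of \eqref{conj} is a continuous polynomial map of $(\varphi,b,A,\omega)\in B^1\times\C^{k+1}\times B$, with values in $B$. It vanishes at $(z,0,0,z^{k+1})$, where its derivative in $(\varphi,b,A)$ is
$$(f,b,A)\longmapsto\sum_{n\geq0}(n-k-1)f_nz^{n+k}+Az^{2k+1}-\sum_{j<k}b_jz^j.$$
On the subspace $f_{k+1}=0$ this is an isomorphism onto $B$, since each monomial occurs exactly once. The implicit function theorem therefore gives:
\begin{quote}
$(**)$ For $\omega$ near $z^{k+1}$ and $c$ near $0$, equation \eqref{conj} has a unique solution $(\varphi,b,A)$ near $(z,0,0)$ in which the coefficient of $z^{k+1}$ in $\varphi$ is $c$. This solution is holomorphic in $(\omega,c)$.
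\end{quote}
Moreover, \eqref{conj} is invariant under the rescaling
$$(\omega,\varphi,b_j,A)\longmapsto\big(r^{-k-1}\omega(rz),\ r^{-1}\varphi(rz),\ r^{j-k-1}b_j,\ r^kA\big).$$

(1) For $r$ small, and then $\eps$ small, the rescaled $\omega_\eps$ is close to $z^{k+1}$ in $B$. Applying $(**)$ with $c=0$ and scaling back, we get a holomorphic solution $(\varphi_\eps,b(\eps),A(\eps))$ with $\varphi_0'(0)\neq0$. At $\eps=0$, the polynomial $w^{k+1}+\sum b_j(0)w^j$ has a root of order $k+1$ at $\varphi_0(0)$. It has no term in $w^k$, so $\varphi_0(0)=0$ and $b(0)=0$. Differentiating \eqref{conj} at $\eps=0$ now gives
$$\varphi_0'\sum_{n<k}dc_n\,z^n\equiv\sum_{j<k}db_j\,\varphi_0^j\pmod{z^k}.$$
This relation is triangular and invertible. By genericity, $b_0,\dots,b_{\ell-1}$ can be taken as new parameters. The sum of the residues is invariant under conjugacy, and equals $A$ for \eqref{nf}.

(2) Let $\omega_\eps$ be the field \eqref{nf}. The leading terms at $\eps=0$ show that $\mu=\varphi_0'(0)$ satisfies $\mu^k=1$. Then \eqref{conj} has the two solutions
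$$\big(\varphi_\eps/\mu,\ (\mu^{j-1}\hat b_j\circ h)_j,\ \hat A\circ h\big)\qquad\text{and}\qquad\big(\Phi_\eps^T,\ b,\ A\big).$$
Since $\Phi_0^T=z+Tz^{k+1}+O(z^{k+2})$, there is an analytic $T(\eps)$ for which $\Phi_\eps^{T(\eps)}$ and $\varphi_\eps/\mu$ have the same coefficient of $z^{k+1}$. At $\eps=0$ both maps are tangent to the identity, and all $b_j$, $\hat b_j$ vanish. So for $r$ small, and then $\eps$ small, both rescaled solutions are near $(z,0,0)$. By $(**)$ they coincide.
\end{proof}

\end{document}
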